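\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\Step}[2]{\medskip\noindent\textbf{Step #1.} \textit{#2}\par\smallskip\noindent}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sX}{\mathsf{X}}
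\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\tS}{\widetilde{\mathsf{S}}}
\newcommand{\tZ}{\widetilde{\mathsf{Z}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\kk}{\mathbf{k}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\tria}{\mathsf{tria}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\stmod}{\underline{\mathsf{mod}}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\extn}[1]{\langle #1 \rangle}
\newcommand{\orth}{^\perp}
\newcommand{\dperp}[1]{{}^\perp #1^\perp}
\newcommand{\ET}[1]{\mathbf{(ET#1)}}
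\newcommand{\ETop}[1]{\mathbf{(ET#1)}^{\mathrm{op}}}
\newcommand{\seq}[5]{#1\xrightarrow{#4}#2\xrightarrow{#5}#3}
\newcommand{\confl}[6]{#1\xrightarrow{#4}#2\xrightarrow{#5}#3\overset{#6}{\dashrightarrow}}

\title{Simple-minded reduction at arbitrary orthogonal collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the double perpendicular category of any orthogonal collection in any extriangulated category has a canonical extriangulated structure. This extends the simple-minded reduction of Coelho Sim\~oes and Pauksztello to a setting with no finiteness or duality hypotheses, and we determine exactly when the reduction of a triangulated category is triangulated. We prove that triangulated reductions of algebraic triangulated categories are algebraic, by realising them as Verdier quotients. In contrast, we show that a triangulated reduction of a stable module category need not be a stable module category.
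\end{abstract}

\keywords{Simple-minded system, simple-minded reduction, extriangulated category, dg enhancement, stable module category}

\maketitle

{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section*{Introduction}

Any set of simple modules can be removed from the module category of a finite-dimensional algebra by passing to the Serre quotient \cite{Gabriel}. The quotient is again a module category. It is equivalent to the subcategory of modules having none of the chosen simples in their top or socle, although the exact structure is not the one that this subcategory inherits. In a stable module category the role of the simple modules is played by simple-minded systems \cite{Dugas,KL}. Here the Verdier quotient is too coarse a replacement, because a single simple module may generate the whole category.

Coelho Sim\~oes and Pauksztello \cite{CSP} found that the subcategory description still works, and gives a simple-minded counterpart of Iyama--Yoshino reduction \cite{IY}. For a $w$-orthogonal collection $\sS$ in a triangulated category $\sD$, put
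\[
\sZ_w = \{d \in \sD \mid \Hom(\Sigma^i \sS, d) = 0 = \Hom(d, \Sigma^{-i} \sS) \text{ for } 0 \leq i \leq w-1 \}.
\]
Their main theorem equips $\sZ_w$ with a new triangulated structure under these hypotheses:
\begin{itemize}
\item[(H0)] $\sD$ is Hom-finite and Krull--Schmidt over an algebraically closed field;
\item[(H1)] the extension closure $\extn{\sS}$ is functorially finite in $\sD$;
\item[(H2)] $\sD$ has a Serre functor $\SSS$, and $\SSS\Sigma^w$ permutes $\sS$.
\end{itemize}
The construction has been applied to noncrossing partitions \cite{CSPP} and to mutation \cite{BCPW}. Iitsuka \cite{Iitsuka} unified it with Iyama--Yoshino reduction by means of premutation triples in extriangulated categories; see also Zhou \cite{Zhou} on when such triples induce triangulated structures. That framework retains approximation conditions, which supply the shift and the cones.

The reduced category has been identified in several cases. Jin \cite{Jin} showed that if $\sD$ is the singularity category of a Calabi-Yau triple and $\sS$ comes from its simple-minded collection, then $\sZ_w$ is again a singularity category. Zhang \cite{Zhang} showed that reducing $\stmod A$ at a Nakayama-stable set of simple modules gives a category $\stmod eAe$. For $w \geq 2$ and in characteristic zero, Fushimi \cite{Fushimi} proved that every Hom-finite algebraic triangulated category with a finite $w$-simple-minded system comes from a selfinjective dg algebra. Each of these results starts from a complete simple-minded system or collection.

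Our first main result is that reduction needs none of (H0)--(H2), once its output is allowed to be extriangulated in the sense of Nakaoka and Palu \cite{NP}. The input may then be extriangulated too, so the procedure can be iterated. The terminology is explained in Sections~\ref{sec:background}, \ref{sec:orth} and \ref{sec:reduction}.

\begin{introtheorem}[Theorems~\ref{thm:pre}, \ref{thm:oct} and \ref{thm:triang}]\label{A}
Let $\sS$ be an orthogonal collection in an extriangulated category $\sC$.
\begin{enumerate}
\item The subcategory $\dperp{\sS}$ has a canonical extriangulated structure.
\item Suppose $\sC$ is triangulated and $\sS$ is $w$-orthogonal. Then this structure restricts to $\sZ_w$. The restriction is triangulated if and only if $(\sZ_w,\sZ_w)$ is an $\sS$-mutation pair. Under \textup{(H0)--(H2)} it is the triangulation of \cite{CSP}.
\end{enumerate}
\end{introtheorem}

One cannot do better than `extriangulated'. If (H2) alone is dropped, the module category of every finite-dimensional algebra occurs as $\sZ_1$, and dropping (H1) alone also produces non-triangulated reductions; see Examples~\ref{ex:H2} and \ref{ex:H1}. For $w=1$, the bijection between simple-minded systems in \cite[Theorem B]{CSP} also extends to this generality (Theorem~\ref{thm:bijection}).

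The triangulation in \cite{CSP} is obtained by checking axioms, which does not provide an enhancement. Nor can one just restrict an enhancement of $\sD$, since the shift changes. Our second main result constructs one, without assuming that $\sS$ is part of a simple-minded system.

\begin{introtheorem}[Theorem~\ref{thm:algebraic}]\label{B}
Let $\sD$ be an algebraic triangulated category over a field $\kk$, and let $\sS$ be a $w$-orthogonal collection with $\End(s)=\kk$ for all $s \in \sS$. Then $\sS$ lifts to an $\infty$-orthogonal collection $\tS$ in an algebraic triangulated category $\sU$ such that $\sZ_w$ is equivalent, as an extriangulated category, to an extension-closed subcategory of the Verdier quotient $\sU/\tria \tS$. If $\sZ_w$ is triangulated, it is triangle equivalent to $\sU/\tria\tS$, and is therefore algebraic.
\end{introtheorem}

The condition $\End(s)=\kk$ is part of the definition of orthogonality in \cite{CSP}, so Theorem~\ref{B} covers every reduction of an algebraic category considered there. We do not know whether it has an analogue for enhancements which are not linear over a field.

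For inductive arguments about selfinjective algebras one would like more, namely that the class of stable module categories is closed under reduction. Our third main result decides this.

\begin{introtheorem}[Corollary~\ref{cor:stable} and Example~\ref{ex:counter}]\label{C}
Let $A$ be a finite-dimensional selfinjective algebra over an algebraically closed field, and let $\sS$ be an orthogonal collection in $\stmod A$ satisfying \textup{(H1)} and \textup{(H2)} for $w=1$. Then $\sZ_1$ is triangle equivalent to the stable module category of a finite-dimensional selfinjective algebra if and only if $\sS$ is contained in a simple-minded system. There is a symmetric algebra of dimension $18$ and a collection of two modules for which these conditions fail.
\end{introtheorem}

In place of the minimal approximations of \cite{CSP} we use the directed system of all `partial approximations', in the spirit of Gabriel's colimit formula for morphisms in a Serre quotient. In place of Serre duality we use a count of lengths. Theorem~\ref{B} is proved by removing the negative cohomology of all morphism complexes which start or end in $\sS$.

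Sections~\ref{sec:background} and \ref{sec:orth} contain preliminaries. Section~\ref{sec:thick} defines the extension groups of the reduction. Section~\ref{sec:pre} defines its conflations and checks all axioms but the octahedral one, which is treated in Section~\ref{sec:oct}. Section~\ref{sec:reduction} compares the construction with that of \cite{CSP}, Section~\ref{sec:algebraic} concerns algebraic categories, and Section~\ref{sec:examples} contains the examples.

\section{Background}\label{sec:background}

Extriangulated categories are assumed to be essentially small, and subcategories to be full and closed under isomorphisms. We write $\sC$ for an extriangulated category with extension bifunctor $\EE$, and $\sD$ for a triangulated category with shift $\Sigma$.

\subsection{Extriangulated versus triangulated categories}
We write $\confl{x}{y}{z}{f}{g}{\delta}$ for a conflation realising $\delta \in \EE(z,x)$. The \emph{inflation} $f$ determines its \emph{cone} $z$ up to isomorphism, and the \emph{deflation} $g$ determines its \emph{cocone} $x$. The axioms \cite[Definition 2.12]{NP} are the following, together with the duals $\ETop{3}$ and $\ETop{4}$.
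\begin{itemize}
\item[$\ET{1}$] The functor $\EE$ is biadditive.
\item[$\ET{2}$] Each $\delta$ is realised by exactly one equivalence class of sequences. Split sequences realise $0$, and direct sums realise direct sums. Given $\confl{x}{y}{z}{f}{g}{\delta}$ and $\confl{x_1}{y_1}{z_1}{f_1}{g_1}{\delta_1}$, and $h\colon x \to x_1$, $k \colon z \to z_1$ with $h_*\delta = k^*\delta_1$, there is $r \colon y \to y_1$ with $rf=f_1h$ and $g_1r=kg$.
\item[$\ET{3}$] Given two such conflations and $h,r$ with $rf=f_1h$, there is $k$ with $g_1r=kg$ and $h_*\delta=k^*\delta_1$.
\item[$\ET{4}$] Given $\confl{x}{y}{z}{f}{g}{\delta}$ and $\confl{y}{m}{n}{f_1}{g_1}{\epsilon}$, there are conflations $\confl{x}{m}{e}{f_1f}{g_2}{\theta}$ and $\confl{z}{e}{n}{f_3}{g_3}{g_*\epsilon}$ with
\[
f_3g=g_2f_1, \qquad g_3g_2=g_1, \qquad f_3^*\theta=\delta, \qquad f_*\theta=g_3^*\epsilon.
\]
\end{itemize}
By \cite[Corollary 3.12]{NP}, a conflation and an object $d$ give an exact sequence
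\[
\Hom(d,x) \to \Hom(d,y) \to \Hom(d,z) \xrightarrow{k \mapsto k^*\delta} \EE(d,x) \to \EE(d,y) \to \EE(d,z).
\]
We use this sequence and its dual freely. We also need the following variant of $\ET{4}$.

\begin{lemma}[{\cite[Proposition 3.15]{NP}}]\label{lem:pullback}
Given conflations $\seq{c}{b}{b'}{\iota}{\psi}$, $\confl{x}{x'}{b'}{l}{\rho'}{\beta'}$ and $\confl{x}{d}{b}{l_0}{\rho_0}{\psi^*\beta'}$, there is a conflation $\seq{c}{d}{x'}{\gamma}{q}$ with $ql_0=l$, $\rho_0\gamma=\iota$ and $\rho'q=\psi\rho_0$.
\end{lemma}

For an autoequivalence $\Sigma$ of an additive category, triangulations with shift $\Sigma$ are the same as extriangulated structures with $\EE=\Hom(-,\Sigma -)$ \cite[Proposition 3.22]{NP}. We call an extriangulated category \emph{triangulated} if its structure is isomorphic to one of this form.

We write $\sX * \sY$ for the class of middle terms of conflations with first term in $\sX$ and last term in $\sY$; this operation is associative. The \emph{extension closure} $\extn{\sX}$ is the smallest subcategory containing $\sX$ and $0$ which is closed under extensions. Such a subcategory inherits an extriangulated structure. We put $\sX\orth=\{d \mid \Hom(\sX,d)=0\}$, define ${}\orth\sX$ dually, and set $\dperp{\sX}={}\orth\sX \cap \sX\orth$. These three subcategories are extension-closed.

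\subsection{Verdier quotients}
We write $\tria \sX$ for the triangulated subcategory generated by $\sX$. The next lemma is a standard device; cf.\ \cite{IYang}.

\begin{lemma}\label{lem:Verdier}
Let $\sN=\sX*\sY$ be a triangulated subcategory of $\sD$, where $\sX,\sY \subseteq \sN$. Let $u \in {}\orth\sY$ and $v \in \sD$.
\begin{enumerate}
\item Each morphism $u \to v$ in $\sD/\sN$ has the form $\sigma^{-1}f$, where $\sigma \colon v \to v'$ has cone in $\sX$. If $\Hom(\sX,\Sigma v)=0$, then $\Hom_\sD(u,v) \to \Hom_{\sD/\sN}(u,v)$ is surjective.
\item If $\Hom(\sX,v)=0$, then this map is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a fraction $\sigma_1^{-1}f_1$ in which $\sigma_1$ has cone in $\sX*\sY$. By the Octahedral Axiom, $\sigma_1=\tau\sigma$, where $\sigma$ has cone in $\sX$ and $\tau$ has cone in $\sY$. As $u \in {}\orth\sY$, we have $f_1=\tau f$, so the fraction equals $\sigma^{-1}f$. If $\Hom(\sX,\Sigma v)=0$, then $\sigma$ has a left inverse in $\sD$. For (2), a morphism $u \to v$ which vanishes in $\sD/\sN$ factors through an object of $\sN$, hence through an object of $\sX$.
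\end{proof}

\section{Orthogonal collections}\label{sec:orth}

\begin{definition}
A set $\sS$ of objects of $\sC$ is an \emph{orthogonal collection} if $\End(s)$ is a division ring for each $s\in \sS$, and $\Hom(s,t)=0$ for distinct $s,t \in \sS$. It is a \emph{simple-minded system} if also $\extn{\sS}=\sC$. In a triangulated category, an orthogonal collection is \emph{$w$-orthogonal}, for $1 \leq w \leq \infty$, if $\Hom(\Sigma^i\sS,\sS)=0$ for $0<i<w$.
\end{definition}

From now on $\sS$ is an orthogonal collection in $\sC$. The \emph{length} $\ell(a)$ of $a \in \extn{\sS}$ is the least $n$ such that $a$ lies in the $n$-fold product $\sS*\cdots*\sS$, with $\ell(0)=0$. A conflation $c \to b \to b'$ in $\extn{\sS}$ satisfies $\ell(b) \leq \ell(c)+\ell(b')$, and we call it \emph{tight} if equality holds. Every nonzero $a \in \extn{\sS}$ receives a nonzero morphism from $\sS$, since otherwise $\Hom(a,a)=0$.

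Part (1) below is due to Dugas \cite[Lemma 2.6]{Dugas} in the triangulated case; see \cite{WWZ} for the extriangulated case. Part (3) will take the place of the Serre duality argument in \cite[Lemma 5.2]{CSP}.

\begin{lemma}\label{lem:length}
The following statements and their duals hold.
\begin{enumerate}
\item A nonzero morphism $f \colon s \to a$ with $s \in \sS$ and $a \in \extn{\sS}$ is an inflation. Its cone lies in $\extn{\sS}$ and has length less than $\ell(a)$.
\item If $\phi \colon a \to b$ is a morphism in $\extn{\sS}$ and $\Hom(\sS,\phi)$ is injective, then $\ell(a) \leq \ell(b)$.
\item If $\seq{c}{b}{b'}{\iota}{\psi}$ is tight, then $\Hom(\sS,\iota)$ and $\Hom(\psi,\sS)$ are injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a conflation $\seq{a'}{a}{t}{u}{v}$ with $t \in \sS$ and $\ell(a')<\ell(a)$. If $vf \neq 0$, it is invertible, and $f$ is a split inflation with cone $a'$. Otherwise $f=uf'$ with $f' \neq 0$. By induction $f'$ is an inflation whose cone $c$ has $\ell(c)<\ell(a')$. By $\ET{4}$, $f$ is an inflation with cone in $c*t$.

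(2) We use induction on $\ell(a)$, and may assume $a \neq 0$. Choose a nonzero $f \colon s \to a$ with $s \in \sS$. By (1), $f$ and $\phi f$ are inflations, and $\ET{3}$ gives a morphism $\bar\phi \colon \bar a \to \bar b$ between their cones. For $t \in \sS$, compare the exact sequence
\[
\Hom(t,s) \to \Hom(t,a) \to \Hom(t,\bar a) \to \EE(t,s)
\]
with the one for $b$. The four lemma shows that $\Hom(t,\bar\phi)$ is injective. Hence $\ell(a) \leq \ell(\bar a)+1 \leq \ell(\bar b)+1 \leq \ell(b)$.

(3) Suppose $f \colon s \to c$ is nonzero, with $s \in \sS$ and $\iota f=0$. By (1) and $\ET{4}$, there is a conflation $\seq{s}{b}{e}{\iota f}{\phi}$ with $\ell(e) < \ell(c)+\ell(b')=\ell(b)$. Since $\iota f=0$, the map $\Hom(\sS,\phi)$ is injective, contradicting (2). The claim for $\psi$ is dual.
\end{proof}

\begin{lemma}[{\cite[\S 3.2]{RR}}]\label{lem:heart}
Let $\sS$ be an $\infty$-orthogonal collection in a triangulated category over a field $\kk$, with $\End(s)=\kk$ for $s\in \sS$. Put $\sX=\extn{\Sigma^i\sS \mid i \geq 1}$ and $\sY=\extn{\Sigma^i\sS \mid i \leq 0}$. Then $\tria\sS=\sX*\sY$ and $\Sigma^{-1}\sX=\sX*\extn{\sS}$. Moreover, $\extn{\sS}$ is the heart of a bounded t-structure on $\tria \sS$, and is a length category whose simple objects are those of $\sS$.
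\end{lemma}

\section{Thickenings}\label{sec:thick}

In this section we construct the extension groups of the reduction.

\begin{definition}
A \emph{thickening} of $x \in \sS\orth$ is an inflation $i \colon x \to x'$ with $x' \in \sS\orth$ and cone in $\extn{\sS}$. Dually, a \emph{cothickening} of $z \in {}\orth\sS$ is a deflation $p \colon z' \to z$ with $z' \in {}\orth\sS$ and cocone in $\extn{\sS}$.
\end{definition}

Thickenings are closed under composition and direct sums. They are epimorphisms in the category $\sS\orth$, since $\Hom(\extn{\sS},\sS\orth)=0$.

\begin{lemma}\label{lem:kill}
Let $x \in \sS\orth$, $b \in \extn{\sS}$ and $\beta \in \EE(b,x)$. There are a tight conflation $\seq{c}{b}{b'}{\iota}{\psi}$ and a conflation $\confl{x}{x'}{b'}{i}{\rho'}{\beta'}$ such that $\beta=\psi^*\beta'$ and $i$ is a thickening. In particular, $i_*\beta=0$.
\end{lemma}

\begin{proof}
Consider the tight conflations $\seq{c}{b}{b'}{\iota}{\psi}$ for which $\beta$ lies in the image of $\psi^*$; there is one with $c=0$. Choose one with $\ell(b')$ minimal, write $\beta=\psi^*\beta'$, and realise $\beta'$ as in the statement. We must show that $x' \in \sS\orth$.

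Suppose there is a nonzero morphism $s \to x'$ with $s \in \sS$. Its composite $f \colon s \to b'$ with $\rho'$ is nonzero because $x \in \sS\orth$, and $f^*\beta'=0$. Lemma~\ref{lem:length}(1) gives a conflation $\seq{s}{b'}{b_1}{f}{\psi_1}$ with $\ell(b_1)<\ell(b')$, and $\beta'$ lies in the image of $\psi_1^*$. By $\ETop{4}$, $\psi_1\psi$ is a deflation with cocone in $c*s$. The resulting conflation is tight, contradicting minimality.
\end{proof}

\begin{lemma}\label{lem:Ore}
Let $h \colon x \to x_1$ be a morphism in $\sS\orth$ and $i \colon x \to x'$ a thickening. There are a thickening $i_1 \colon x_1 \to x_1'$ and a morphism $h' \colon x' \to x_1'$ with $h'i=i_1h$.
\end{lemma}

\begin{proof}
Let $\confl{x}{x'}{a}{i}{}{\alpha}$ be a conflation. Lemma~\ref{lem:kill} gives a thickening $i_1$ with $(i_1h)_*\alpha=0$, so $i_1h$ factors through $i$.
\end{proof}

For thickenings of $x$, write $i \leq i_1$ if $i_1$ factors through $i$; the factorisation is then unique. By Lemma~\ref{lem:Ore}, any two thickenings $i,i_1$ of $x$ have an upper bound of the form $ji$, with $j$ a thickening. Thus the thickenings of $x$ form a directed system, and dually so do the cothickenings of $z$.

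\begin{definition}\label{def:F}
For $x,z \in \dperp{\sS}$, let
\[
\FF(z,x)=\varinjlim \EE(z',x'),
\]
where the colimit is over all thickenings $i \colon x \to x'$ and cothickenings $p \colon z' \to z$. We write $[i,\delta,p]$ for the class of $\delta \in \EE(z',x')$, omitting $i$ or $p$ if it is an identity. For $h \colon x \to x_1$ and $k \colon z_1 \to z$ in $\dperp{\sS}$, we put
\begin{equation}\label{eq:rules}
\begin{aligned}
h_*[i,\delta,p]&=[i_1,h'_*\delta,p] &&\text{whenever } h'i=i_1h,\\
k^*[i,\delta,p]&=[i,k'^*\delta,p_1] &&\text{whenever } pk'=kp_1,
\end{aligned}
\end{equation}
where $i_1$ is a thickening and $p_1$ a cothickening.
\end{definition}

Such $i_1$ and $h'$ exist by Lemma~\ref{lem:Ore}. Moreover, $h'$ is determined by $h$, $i$ and $i_1$, and any two choices of $i_1$ have an upper bound. Together with the dual statements, this shows that \eqref{eq:rules} is well defined and makes $\FF$ a biadditive functor.

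\begin{lemma}\label{lem:F}
Each map $\EE(z',x') \to \FF(z,x)$ is injective. Each element of $\FF(z,x)$ can be written both as $[i,\delta]$ and as $[\delta',p]$.
\end{lemma}

\begin{proof}
If $[i,\delta,p]=0$, then $j_*q^*\delta=0$ for a thickening $j$ of $x'$ and a cothickening $q \colon z'' \to z'$. There are no nonzero morphisms from $z''$ to the cone of $j$, so $q^*\delta=0$. Dually, $\delta=0$.

Now take any $[i,\delta,p]$, and let $a$ be the cocone of $p$. By Lemma~\ref{lem:kill}, after enlarging $i$ we may assume that $\delta$ restricts to zero in $\EE(a,x')$. Then $\delta$ lies in the image of $p^*$. This gives the first form, and the second is dual.
\end{proof}

\section{Extriangulated categories from orthogonal collections}\label{sec:pre}

This section is devoted to the following part of Theorem~\ref{A}.

\begin{theorem}\label{thm:pre}
The category $\dperp{\sS}$, with the functor $\FF$ and the realisation in Definition~\ref{def:real}, satisfies $\ET{1}$, $\ET{2}$, $\ET{3}$ and $\ETop{3}$.
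\end{theorem}

We first define the realisation. The definition is self-dual, as is that of $\FF$.

\begin{definition}\label{def:real}
Let $x,z \in \dperp{\sS}$. A sequence $\seq{x}{y}{z}{f}{g}$ is an \emph{$\FF$-conflation realising} $\xi \in \FF(z,x)$ if there is a commutative diagram
\begin{equation}\label{eq:real}
\vcenter{\xymatrix{
x \ar[r]^{f} \ar[d]_{i} & y \ar[r]^{v} \ar@{=}[d] & z' \ar@{-->}[r]^{\delta'} \ar[d]^{p} & \\
x' \ar[r]_{u} & y \ar[r]_{g} & z \ar@{-->}[r]_{\delta} &
}}
\end{equation}
whose rows are conflations in $\sC$, where $i$ is a thickening, $p$ is a cothickening, $i_*\delta'=p^*\delta$, and $\xi=[i,\delta]=[\delta',p]$.
\end{definition}

The top row shows that $y \in {}\orth\sS$, and the bottom row that $y \in \sS\orth$. Note also that
\begin{equation}\label{eq:middle}
y \in x*\extn{\sS}*z.
\end{equation}

\begin{lemma}\label{lem:reduced}
Let $x,z \in \dperp{\sS}$, and let $\seq{x}{x'}{a}{i}{\pi}$ and $\confl{x'}{y}{z}{u}{g}{\delta}$ be conflations, with $i$ a thickening. The following are equivalent.
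\begin{enumerate}
\item These data extend to a diagram \eqref{eq:real}.
\item The cone of $ui$ lies in ${}\orth\sS$.
\item The map $\Hom(a,b) \to \EE(z,b)$, $\phi \mapsto (\phi\pi)_*\delta$, is injective for all $b \in \sS$.
\item This map is injective for all $b \in \extn{\sS}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $\ET{4}$ to $ui$ gives a conflation $\confl{a}{z'}{z}{}{p}{\pi_*\delta}$ and a diagram with all the properties of \eqref{eq:real}, except perhaps $z' \in {}\orth\sS$. For $b \in \extn{\sS}$ we have $\Hom(z,b)=0$, so $\Hom(z',b)$ is the kernel of the map in (3).
\end{proof}

We call the pair $(i,\delta)$ \emph{reduced} if these conditions hold. Reduced pairs have a universal property, which replaces that of minimal approximations.

\begin{lemma}\label{lem:universal}
Let $x,z,x_1,z_1 \in \dperp{\sS}$.
\begin{enumerate}
\item Every $\xi \in \FF(z,x)$ equals $[i,\delta]$ for some reduced pair $(i,\delta)$.
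\item Let $[i,\delta] \in \FF(z,x)$ with $(i,\delta)$ reduced, and let $[i_1,\delta_1] \in \FF(z_1,x_1)$. Suppose $h \colon x \to x_1$ and $k \colon z \to z_1$ satisfy $h_*[i,\delta]=k^*[i_1,\delta_1]$. Then there is a unique $h'$ with $h'i=i_1h$, and it satisfies $h'_*\delta=k^*\delta_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts, $\confl{x}{x'}{a}{i}{\pi}{\alpha}$ denotes a conflation.

(1) By Lemma~\ref{lem:F} we can write $\xi=[i,\delta]$, and we do so with $\ell(a)$ minimal. Suppose $\phi \colon a \to s$ is nonzero, with $s \in \sS$ and $(\phi\pi)_*\delta=0$. The dual of Lemma~\ref{lem:length}(1) gives a tight conflation $\seq{a_0}{a}{s}{\iota}{\phi}$. By $\ETop{4}$ there are conflations
\[
\seq{x}{x_0}{a_0}{i_0}{\pi_0} \quad\text{and}\quad \seq{x_0}{x'}{s}{j}{\phi\pi}, \qquad \text{with } ji_0=i \text{ and } \iota\pi_0=\pi j.
\]
Let $f \colon t \to x_0$ with $t \in \sS$. Then $jf=0$, so $\iota\pi_0f=0$, and $\pi_0f=0$ by Lemma~\ref{lem:length}(3). Hence $f$ factors through $x$, so $f=0$. Thus $i_0$ is a thickening. Since $(\phi\pi)_*\delta=0$, we have $\delta=j_*\delta_0$ for some $\delta_0$. Then $\xi=[i_0,\delta_0]$, contradicting minimality.

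(2) Let $x_1'$ be the target of $i_1$. By Lemma~\ref{lem:Ore} there are a conflation $\confl{x_1'}{x_1''}{b}{j}{\rho}{\beta}$, with $j$ a thickening, and a morphism $h''$ with $h''i=ji_1h$. The injectivity in Lemma~\ref{lem:F} gives $h''_*\delta=j_*k^*\delta_1$. By $\ET{3}$ there is $\phi \colon a \to b$ with $\phi\pi=\rho h''$ and $(i_1h)_*\alpha=\phi^*\beta$. Now
\[
(\phi\pi)_*\delta=\rho_*h''_*\delta=(\rho j)_*k^*\delta_1=0,
\]
so $\phi=0$ by Lemma~\ref{lem:reduced}(4). Therefore $(i_1h)_*\alpha=0$, and $i_1h=h'i$ for some $h'$, which is unique since $i$ is an epimorphism in $\sS\orth$. Finally, $[i_1,h'_*\delta]=h_*[i,\delta]=[i_1,k^*\delta_1]$, and we apply Lemma~\ref{lem:F} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pre}]
Axiom $\ET{1}$ was checked after Definition~\ref{def:F}.

For $\ET{2}$, every $\xi$ has a realisation by Lemmas~\ref{lem:reduced} and \ref{lem:universal}(1). Take diagrams \eqref{eq:real} for $\xi$ and $\xi_1$, marking the data of the second with the subscript $1$, and suppose $h_*\xi=k^*\xi_1$. Let $h'$ be as in Lemma~\ref{lem:universal}(2). Then $\ET{2}$ in $\sC$ gives $r \colon y \to y_1$ with $ru=u_1h'$ and $g_1r=kg$, and $rf=u_1h'i=f_1h$. If $\xi=\xi_1$ and $h,k$ are identities, then $h'$ is invertible, by symmetry and uniqueness. So $r$ is invertible by \cite[Corollary 3.6]{NP}, and the realisations of $\xi$ form a single equivalence class. The realisation is additive because $(1_x,0)$ is reduced and diagrams \eqref{eq:real} are closed under direct sums.

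For $\ET{3}$, take two such diagrams and $h,r$ with $rf=f_1h$. Applying $\ET{3}$ in $\sC$ to the top rows gives $k' \colon z' \to z_1'$ with $k'v=v_1r$ and $h_*\delta'=k'^*\delta_1'$. As $z_1 \in \sS\orth$, the morphism $p_1k'$ vanishes on the cocone of $p$, so $p_1k'=kp$ for some $k \colon z \to z_1$. Then
\[
kg=p_1k'v=g_1r \quad\text{and}\quad k^*\xi_1 \stackrel{\eqref{eq:rules}}{=} [k'^*\delta_1',p]=[h_*\delta',p]=h_*\xi.
\]
Axiom $\ETop{3}$ is dual.
\end{proof}

\section{The Octahedral Axiom}\label{sec:oct}

\begin{theorem}\label{thm:oct}
The structure in Theorem~\ref{thm:pre} satisfies $\ET{4}$ and $\ETop{4}$. Hence $\dperp{\sS}$ is an extriangulated category.
\end{theorem}

\begin{proof}
By duality it is enough to prove $\ET{4}$. Let $\seq{x}{y}{z}{f}{g}$ and $\seq{y}{m}{n}{f_1}{g_1}$ be $\FF$-conflations realising $\xi$ and $\eta$. Thus $\xi=[i,\delta]$ and $\eta=[j,\epsilon]$ for reduced pairs, and there are conflations in $\sC$,
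\[
\confl{x'}{y}{z}{u}{g}{\delta}, \qquad \confl{y'}{m}{n}{u_1}{g_1}{\epsilon}, \qquad \confl{y}{y'}{b}{j}{\rho}{\beta},
\]
with $f=ui$ and $f_1=u_1j$. We shall replace the first of these by a conflation with middle term $y'$, and then apply $\ET{4}$ in $\sC$.

\Step{1}{Construction of a conflation $\confl{x''}{y'}{z''}{u'}{g'}{\delta''}$.}
Applying $\ET{4}$ to $ju$ gives $\confl{x'}{y'}{d}{ju}{g_0}{\delta_0}$ and $\confl{z}{d}{b}{l_0}{\rho_0}{g_*\beta}$ with
\[
l_0g=g_0j, \qquad \rho_0g_0=\rho, \qquad l_0^*\delta_0=\delta.
\]
Lemma~\ref{lem:kill} gives a tight conflation $\seq{c}{b}{b'}{\iota}{\psi}$ and a conflation $\confl{z}{z''}{b'}{l}{\rho'}{\beta'}$, where $l$ is a thickening and $g_*\beta=\psi^*\beta'$. By Lemma~\ref{lem:pullback} there is a conflation $\seq{c}{d}{z''}{\gamma}{q}$ with
\[
ql_0=l, \qquad \rho_0\gamma=\iota, \qquad \rho'q=\psi\rho_0.
\]
Put $g'=qg_0$. Then $\ETop{4}$ gives the required conflation, together with a conflation $\seq{x'}{x''}{c}{i'}{\pi'}$, such that
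\[
u'i'=ju, \qquad \gamma\pi'=g_0u', \qquad q^*\delta''=i'_*\delta_0.
\]
Combining these identities, we obtain
\begin{equation}\label{eq:step1}
g'j=lg, \qquad l^*\delta''=i'_*\delta, \qquad \iota\pi'=\rho u', \qquad \rho'g'=\psi\rho.
\end{equation}

\Step{2}{The morphism $i'$ is a thickening.}
Let $\sigma \colon s \to x''$ with $s \in \sS$. Since $y' \in \sS\orth$, we have $\iota\pi'\sigma=\rho u'\sigma=0$. Lemma~\ref{lem:length}(3) gives $\pi'\sigma=0$. Hence $\sigma$ factors through $x' \in \sS\orth$, and $\sigma=0$.

\Step{3}{Construction of the two new $\FF$-conflations.}
Applying $\ET{4}$ to $u_1u'$ gives $\confl{x''}{m}{e}{u_1u'}{g_2}{\theta}$ and $\confl{z''}{e}{n}{u_3}{g_3}{g'_*\epsilon}$ with
\begin{equation}\label{eq:step3}
u_3g'=g_2u_1, \qquad g_3g_2=g_1, \qquad u_3^*\theta=\delta'', \qquad u'_*\theta=g_3^*\epsilon.
\end{equation}
We have $(u_1u')(i'i)=f_1f$. The cone of this inflation in $\sC$ is an extension of the cones of $f$ and $f_1$, so lies in ${}\orth\sS$. By Lemma~\ref{lem:reduced}(2), the pair $(i'i,\theta)$ will be reduced as soon as we know that $e \in \dperp{\sS}$.

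Suppose $\phi \colon b' \to s$, with $s \in \sS$, satisfies $(\phi\rho')_*g'_*\epsilon=0$. Then $(\phi\psi\rho)_*\epsilon=0$ by \eqref{eq:step1}. As $(j,\epsilon)$ is reduced, $\phi\psi=0$, so $\phi=0$ by Lemma~\ref{lem:length}(3). Thus $(l,g'_*\epsilon)$ is reduced. Putting $f_3=u_3l$, we see that $\seq{z}{e}{n}{f_3}{g_3}$ is an $\FF$-conflation realising $[l,g'_*\epsilon]=g_*\eta$. In particular $e \in \dperp{\sS}$, so $\seq{x}{m}{e}{f_1f}{g_2}$ is an $\FF$-conflation realising $\zeta=[i'i,\theta]$.

\Step{4}{The compatibility conditions hold.}
By \eqref{eq:step1} and \eqref{eq:step3}, we have $f_3g=u_3g'j=g_2f_1$ and $g_3g_2=g_1$. Moreover,
\[
f_3^*\zeta=[i'i,l^*\delta'']=[i'i,i'_*\delta]=\xi.
\]
Since $u'(i'i)=jf$, rule \eqref{eq:rules} gives $f_*\zeta=[j,u'_*\theta]=[j,g_3^*\epsilon]=g_3^*\eta$.
\end{proof}

\section{Simple-minded reduction}\label{sec:reduction}

Let $\sS$ be an orthogonal collection in a triangulated category $\sD$. Following \cite[Definition 3.2]{CSP}, we call $(\sZ,\sZ)$ an \emph{$\sS$-mutation pair} if
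\begin{equation}\label{eq:pair}
\sZ=\dperp{\sS} \cap {}\orth(\Sigma^{-1}\sS) \cap \Sigma^{-1}(\extn{\sS}*\sZ)=\dperp{\sS} \cap (\Sigma\sS)\orth \cap \Sigma(\sZ*\extn{\sS}).
\end{equation}

\begin{theorem}\label{thm:triang}
Let $\sS$ be a $w$-orthogonal collection in $\sD$, and put $\sZ=\sZ_w$.
\begin{enumerate}
\item $\sZ$ is closed under $\FF$-extensions in $\dperp{\sS}$, and so is extriangulated.
\item $\sZ$ is triangulated if and only if $(\sZ,\sZ)$ is an $\sS$-mutation pair.
\item Under \textup{(H0)--(H2)} this is the case, and the triangulation is that of \cite{CSP}.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) follows from \eqref{eq:middle} and $w$-orthogonality.

(2) Let $x,z \in \dperp{\sS}$. Taking $y=0$ in \eqref{eq:real}, we see that there is an $\FF$-conflation $x \to 0 \to z$ if and only if
\[
\Sigma x \in {}\orth\sS, \qquad \Sigma^{-1}z \in \sS\orth \qquad\text{and}\qquad \Sigma x \in \extn{\sS}*z.
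\]
The last condition is equivalent to $\Sigma^{-1}z \in x*\extn{\sS}$. If $\sZ$ is triangulated, each of its objects begins one such conflation in $\sZ$ and ends another. So $\sZ$ is contained in both intersections in \eqref{eq:pair}. An object of the first intersection is then the cocone of an $\FF$-deflation $0 \to z$ with $z \in \sZ$, so lies in $\sZ$ by uniqueness of cocones. The second intersection is treated dually.

Conversely, assume \eqref{eq:pair}. For each $x \in \sZ$, choose an $\FF$-conflation $x \to 0 \to x\extn{1}$ in $\sZ$, realising $\omega_x$ say. Its exact sequences give bijections
\[
\Hom(z,x\extn{1}) \to \FF(z,x), \ k \mapsto k^*\omega_x, \qquad \Hom(x,y) \to \FF(x\extn{1},y), \ h \mapsto h_*\omega_x.
\]
Hence the rule $(h\extn{1})^*\omega_y=h_*\omega_x$ makes $\extn{1}$ a fully faithful functor with $\FF \simeq \Hom(-,-\extn{1})$ on $\sZ$. It is dense, because every object of $\sZ$ also ends such a conflation. So $\sZ$ is triangulated.

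(3) Under (H0)--(H2), Serre duality identifies $\sZ$ with the subcategory in \cite[Setup 6.1]{CSP}, and \eqref{eq:pair} is \cite[Lemma 6.3]{CSP}. The shift in \cite{CSP} is given by the cone $\beta_x \colon \Sigma x \to x\extn{1}$ of a minimal right $\extn{\sS}$-approximation, with $h\extn{1}\beta_x=\beta_y\Sigma h$ for $h \colon x \to y$. The morphism $\beta_x$ is a cothickening, and taking $\omega_x=[1_{\Sigma x},\beta_x]$ above gives the same functor.

A standard triangle of \cite{CSP} is $\seq{x}{y}{z}{f}{pv}\xrightarrow{k}x\extn{1}$, where $\seq{x}{y}{z'}{f}{v}\xrightarrow{\delta'}\Sigma x$ is a triangle in $\sD$, the morphism $p \colon z' \to z$ has cocone in $\extn{\sS}$ and target in $\sZ$, and $kp=\beta_x\delta'$. Here $z' \in y*\Sigma x \subseteq {}\orth\sS$, and the cocone of $pv$ lies in $\Sigma^{-1}z*y \subseteq \sS\orth$. By the dual of Lemma~\ref{lem:reduced}, the first two morphisms realise $[\delta',p]=k^*\omega_x$. So the standard triangle on each $f$ is a triangle in our sense, and the two triangulations agree.
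\end{proof}

We now turn to simple-minded systems. If $\sS$ is contained in one, then $\sC=\extn{\sS \cup \dperp{\sS}}$. No further hypothesis is needed.

\begin{theorem}\label{thm:bijection}
Let $\sS$ be an orthogonal collection in an extriangulated category $\sC$ such that $\sC=\extn{\sS \cup \dperp{\sS}}$. Then $\sT \mapsto \sT\setminus\sS$ is a bijection
\[
\{\text{simple-minded systems in $\sC$ containing $\sS$}\} \longrightarrow \{\text{simple-minded systems in $\dperp{\sS}$}\}.
\]
\end{theorem}

\begin{proof}
If $\sR$ is a simple-minded system in $\dperp{\sS}$, then $\sS \cup \sR$ is orthogonal and $\dperp{\sS} \subseteq \extn{\sS \cup \sR}$ by \eqref{eq:middle}. So $\sS \cup \sR$ is a simple-minded system in $\sC$.

Conversely, let $\sT \supseteq \sS$ be a simple-minded system, and put $\sR=\sT\setminus\sS \subseteq \dperp{\sS}$. We measure lengths with respect to $\sT$, and show by induction on $\ell(y)$ that each nonzero $y \in \dperp{\sS}$ is an iterated $\FF$-extension of objects of $\sR$. Choose a nonzero $f \colon x \to y$ with $x \in \sT$; necessarily $x \in \sR$. Lemma~\ref{lem:length}(1) gives a tight conflation $\seq{x}{y}{z'}{f}{v}$. Starting from $z'$, take cones of nonzero morphisms from objects of $\sS$ for as long as possible. By the same lemma this stops, after $m$ steps say. We obtain a deflation $p \colon z' \to z$ with $z \in \sS\orth$ and $\ell(z) \leq \ell(y)-m-1$, whose cocone $a \in \extn{\sS}$ has $\ell(a) \leq m$.

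Now $\ETop{4}$ gives a diagram of the shape \eqref{eq:real} in which $i$ has cone $a$. Both rows are tight, so Lemma~\ref{lem:length}(3) and $y \in \dperp{\sS}$ imply that $z',z \in {}\orth\sS$ and $x' \in \sS\orth$. Hence $x \to y \to z$ is an $\FF$-conflation, and $\ell(z)<\ell(y)$.
\end{proof}

\section{Reduction of algebraic triangulated categories}\label{sec:algebraic}

Let $\kk$ be a field. A $\kk$-linear triangulated category is \emph{algebraic} if it is equivalent to $H^0$ of a small pretriangulated dg $\kk$-category. Stable module categories of selfinjective algebras are algebraic, and so are Verdier quotients of algebraic categories \cite{Drinfeld}.

\begin{setup}\label{setup}
Let $\sD$ be an algebraic triangulated category over $\kk$, let $\sS$ be a $w$-orthogonal collection with $\End(s)=\kk$ for all $s \in \sS$, and put $\sZ=\sZ_w$.
\end{setup}

\begin{theorem}\label{thm:algebraic}
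In Setup~\ref{setup}, there are an algebraic triangulated category $\sU$, a triangle functor $\Phi \colon \sU \to \sD$ and an $\infty$-orthogonal collection $\tS$ in $\sU$ with $\Phi\tS=\sS$, such that $\sZ$ is equivalent, as an extriangulated category, to an extension-closed subcategory of $\sU/\tria\tS$. If $\sZ$ is triangulated, then it is triangle equivalent to $\sU/\tria\tS$.
\end{theorem}

We first construct $\sU$. The positive dg category in Step 1 below is of the kind used by Fushimi \cite{Fushimi} for simple-minded systems, and Step 2 is a weight truncation in the sense of Keller and Nicol\'as \cite{KN}. These truncations are not functorial, so in Step 3 we enlarge the morphism complexes to include maps between them.

\begin{lemma}\label{lem:dg}
Let $\cB$ be a small dg $\kk$-category and $\sS$ a set of objects such that $H^0\cB(s,s)=\kk$ and $H^0\cB(s,y)=0$ for all $s \in \sS$ and all objects $y \neq s$. There is a dg functor $\Pi \colon \cB' \to \cB$, which is the identity on objects, such that:
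\begin{enumerate}
\item $H^i\cB'(x,y) \to H^i\cB(x,y)$ is bijective for all $x,y$ and all $i \geq 0$;
\item $H^{<0}\cB'(\sS,y)=0$ for all $y$;
\item if $H^{<0}\cB(\sS,y)=0$, then $\cB'(x,y) \to \cB(x,y)$ is a quasi-isomorphism for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed in three steps.

\Step{1}{There are a dg category $\cA$ with object set $\sS$, free as a graded category on arrows of positive degree, and a dg functor $F \colon \cA \to \cB$ which fixes the objects and is bijective on $H^{\geq 0}$.}
Let $\cA_0$ be free, with zero differential, on bases of the spaces $H^i\cB(s,t)$ for $s,t \in \sS$ and $i \geq 1$. Let $F_0$ send each arrow to a cocycle representing it. Then $H^iF_0$ is bijective for $i=0,1$ and surjective for $i \geq 2$. Given $F_n \colon \cA_n \to \cB$, choose cocycles $\kappa$ whose classes form bases of the kernels of $H^iF_n$ for $i \geq 2$. Form $\cA_{n+1}$ by adjoining arrows $e_\kappa$ with $de_\kappa=\kappa$, and let $F_{n+1}e_\kappa$ be a cochain with differential $F_n\kappa$. The elements of degree $1$ are linear combinations of arrows, and the classes of the $\kappa$ are linearly independent, so no new cocycle of degree at most $1$ appears. Take $\cA=\bigcup_n\cA_n$.

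\Step{2}{Truncation of the right dg $\cA$-modules $M_y=\cB(F-,y)$.}
For $y \in \sS$, put $P_y=\cA(-,y)$ and let $\pi_y \colon P_y \to M_y$ be given by $F$. For $y \notin \sS$, repeat Step 1 for modules: begin with the free module on bases of $H^{\geq 1}M_y$, and repeatedly adjoin free generators killing bases of the kernels on $H^{\geq 2}$. As before, this creates no new cocycle of degree $1$. We get $\pi_y \colon P_y \to M_y$, where $P_y$ is semifree on generators of positive degree. In both cases $H^{<0}P_y=0$ and $\pi_y$ is bijective on $H^{\geq 0}$; in the second case this uses $H^0M_y=0$.

After adding a contractible semifree summand to each $P_y$, we may assume that $\pi_y$ is surjective. Its kernel $K_y$ satisfies $H^{\geq 1}K_y=0$, and is acyclic if $H^{<0}M_y=0$.

\Step{3}{Construction of $\cB'$.}
Writing $\cHom$ for the morphism complexes of dg $\cA$-modules, put
\[
\cB'(x,y)=\{(f,\phi) \in \cB(x,y) \oplus \cHom(P_x,P_y) \mid \pi_y\phi=f_*\pi_x\},
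\]
with componentwise differential and composition, and let $\Pi(f,\phi)=f$. Since $P_x$ is free as a graded module, there is an exact sequence of complexes
\begin{equation}\label{eq:ses}
0 \to \cHom(P_x,K_y) \to \cB'(x,y) \to \cB(x,y) \to 0.
\end{equation}
As $P_x$ is semifree, the first term is acyclic whenever $K_y$ is. This proves (3).

For $x=s \in \sS$, evaluation at $1_s$ maps \eqref{eq:ses} to $0 \to K_y(s) \to P_y(s) \to M_y(s) \to 0$. This map is a quasi-isomorphism on the outer terms, hence on the middle term. This proves (2), and also (1) for $x \in \sS$.

For $x \notin \sS$, it is enough to show that $H^i\cHom(P_x,K_y)=0$ for $i \geq 0$, and we may ignore the contractible summand of $P_x$. Given a cocycle $\phi$ of degree $i$, we define a null-homotopy $\chi$ on the generators in the order in which they were adjoined. For a generator $e$ we need $d\chi(e)=\phi(e)+(-1)^{i-1}\chi(de)$. The right-hand side is a cocycle of $K_y$ of degree $i+\deg e \geq 1$, so it is a coboundary.
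\end{proof}

\begin{proposition}\label{prop:lift}
In Setup~\ref{setup}, there are an algebraic triangulated category $\sU$, a triangle functor $\Phi \colon \sU \to \sD$, and objects $\tilde x$ with $\Phi\tilde x=x$ for $x \in \sS \cup \sZ$, with the following properties. Here $\tS$ and $\tZ$ are the sets of these lifts, and $\sH=\extn{\tS \cup \tZ}$.
\begin{enumerate}
\item $\sU=\tria(\tS \cup \tZ)$, and $\Phi$ is fully faithful on $\tS \cup \tZ$.
\item For $e,e' \in \sH$, the map $\Hom(e,\Sigma^ie') \to \Hom(\Phi e,\Sigma^i\Phi e')$ is surjective for $i=0$ and bijective for $i \geq 1$.
\item $\Hom(\Sigma^i\tS,\sH)=0=\Hom(\Sigma^i\sH,\tS)$ for $i \geq 1$.
\item If $e \in \sH \cap \dperp{\tS}$ and $\Phi e \in \sZ$, then $e$ is isomorphic to an object of $\tZ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cB$ be the full dg subcategory on $\sS \cup \sZ$ of an enhancement of $\sD$. Lemma~\ref{lem:dg} gives $\cB' \to \cB$. Applying it again, to the opposite of $\cB'$, gives $\cB'' \to \cB'$ with $H^{<0}\cB''(-,\sS)=0$. Since $H^{<0}\cB'(\sS,\sS)=0$, part (3) of the lemma shows that $\cB''(s,-) \to \cB'(s,-)$ is a quasi-isomorphism for $s \in \sS$. So $H^{<0}\cB''(\sS,-)=0$ as well.

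Let $\sU_0$ be $H^0$ of the pretriangulated hull of $\cB''$, let $\Phi_0 \colon \sU_0 \to \sD$ be the induced functor, and let $\sH_0$ be the extension closure of the objects of $\cB''$. Then (1)--(3) hold for $\sU_0$: they hold for the objects of $\cB''$, and (2) passes to extensions in each variable by the four lemmas. Properties (2) and (3) also pass to direct summands.

To arrange (4), let $\sP$ consist of the direct summands of objects of $\sH_0 \cap \dperp{\tS}$ which are killed by $\Phi_0$. By (2),
\begin{equation}\label{eq:P}
\Hom(\sP,\Sigma^ie)=0=\Hom(e,\Sigma^i\sP) \quad\text{for } e \in \sH_0 \cup \sP \text{ and } i \geq 1.
\end{equation}
For $e \in \tS$ this holds for all integers $i$, by (3) and the definition of $\sP$. Put $\sU=\sU_0/\tria\sP$, and let $\Phi$ be the induced functor. Morphisms from or to shifts of objects of $\tS$ are then the same in $\sU_0$ and in $\sU$.

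Let $\sX=\extn{\Sigma^i\sP \mid i \leq 0}$ and $\sY=\extn{\Sigma^i\sP \mid i \geq 1}$. By \eqref{eq:P}, $\Hom(\sX,\Sigma\sY)=0$, so $\sY*\sX \subseteq \sX*\sY$ and $\tria\sP=\sX*\sY$. By \eqref{eq:P} and Lemma~\ref{lem:Verdier}(1), the map $\Hom_{\sU_0}(e,\Sigma^ie') \to \Hom_\sU(e,\Sigma^ie')$ is surjective for $e,e' \in \sH_0$ and $i \geq 0$. The case $i=1$ shows that each object of $\sH$ is isomorphic in $\sU$ to one of $\sH_0$. Since $\Phi_0$ factors through $\Phi$, properties (1)--(3) follow for $\sU$.

For (4) we may therefore take $e \in \sH_0 \cap \dperp{\tS}$, with $y=\Phi_0e \in \sZ$. By (2), $1_y$ lifts to morphisms $\tilde y \to e \to \tilde y$ in $\sU_0$, whose composite is the identity by (1). So $e$ is the direct sum of $\tilde y$ and an object of $\sP$, and $e \simeq \tilde y$ in $\sU$.
\end{proof}

By (2) and induction on length, each object of $\extn{\sS}$ is isomorphic to the image under $\Phi$ of an object of $\extn{\tS}$.

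\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
Take $\sU$ as in Proposition~\ref{prop:lift}, to which the labels (1)--(4) refer, and close $\tZ$ under isomorphisms. By (1) and (3), $\tS$ is $\infty$-orthogonal and $\tZ \subseteq \dperp{\tS}$. Write $\widetilde\FF$ for the extension bifunctor of the reduction $\dperp{\tS}$ of $\sU$.

\Step{1}{$\tZ$ is closed under $\widetilde\FF$-extensions, and $\Phi \colon \tZ \to \sZ$ is an equivalence of extriangulated categories.}
By (2), $\Phi$ maps $\sH \cap \tS\orth$ into $\sS\orth$, and $\sH \cap {}\orth\tS$ into ${}\orth\sS$. So it preserves thickenings, cothickenings and diagrams \eqref{eq:real} based on objects of $\tZ$. It therefore induces a natural map $\widetilde\FF(\tilde z,\tilde x) \to \FF(z,x)$, compatible with realisations. This map is injective by (2) and Lemma~\ref{lem:F}.

For surjectivity, by (2) and Lemma~\ref{lem:F} it suffices to bound each thickening $i$ of $x$ by the image of a thickening of $\tilde x$. Take a triangle $x \xrightarrow{i} x' \to a \xrightarrow{\alpha} \Sigma x$, and lift $\alpha$ to $\tilde\alpha \colon \tilde a \to \Sigma\tilde x$ with $\tilde a \in \extn{\tS}$. Lemma~\ref{lem:kill} gives a thickening $j$ of $\tilde x$ with $(\Sigma j)\tilde\alpha=0$. Then $\Phi j$ factors through $i$, as required.

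The middle term $e$ of an $\widetilde\FF$-conflation with ends in $\tZ$ lies in $\sH \cap \dperp{\tS}$, and $\Phi e \in \sZ$ by Theorem~\ref{thm:triang}(1). So $e \in \tZ$ by (4). Together with (1), this proves the claim.

\Step{2}{The quotient functor identifies the extriangulated category $\tZ$ with an extension-closed subcategory of $\sU/\sN$, where $\sN=\tria\tS$.}
Write $\sN=\sX*\sY$ as in Lemma~\ref{lem:heart}. By (3), $\tZ \subseteq {}\orth\sY$, and
\begin{equation}\label{eq:X}
\Hom(\sX,x')=0=\Hom(\sX,\Sigma x') \quad\text{for } x' \in \sH \cap \tS\orth.
\end{equation}
By Lemma~\ref{lem:Verdier}, the quotient functor is fully faithful on $\tZ$. It inverts thickenings and cothickenings, so there is a natural map
\[
\widetilde\FF(\tilde z,\tilde x) \to \Hom_{\sU/\sN}(\tilde z,\Sigma\tilde x), \qquad [i,\delta,p] \mapsto (\Sigma i)^{-1}\delta p^{-1},
\]
under which $\widetilde\FF$-conflations become triangles. It is injective by \eqref{eq:X} and Lemmas~\ref{lem:Verdier}(2) and \ref{lem:F}.

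By Lemma~\ref{lem:Verdier}(1), each element of the target is $(\Sigma\sigma)^{-1}f$, for a triangle $\tilde x \xrightarrow{\sigma} v \to n \xrightarrow{\nu} \Sigma\tilde x$ with $n \in \Sigma^{-1}\sX=\sX*\extn{\tS}$. By \eqref{eq:X}, $\nu$ factors through an object of $\extn{\tS}$. So Lemma~\ref{lem:kill} gives a thickening $i$ with $(\Sigma i)\nu=0$, that is, $i=\tau\sigma$ for some $\tau$. Then $(\Sigma\sigma)^{-1}f$ is the image of $[i,(\Sigma\tau)f]$. Hence the map is bijective, and the claim follows.

\medskip
Finally, suppose $\sZ$ is triangulated. The conflations with zero middle term show that its image in $\sU/\sN$ is closed under $\Sigma^{\pm 1}$. The image is thus a triangulated subcategory, and by (1) it is all of $\sU/\sN$. The equivalence respects extension bifunctors and their realisations, so it is a triangle equivalence.
\end{proof}

To apply this to stable module categories, we need the counterpart for $w=1$ of Fushimi's theorem \cite{Fushimi}. The problem of reconstructing $B$ in this situation goes back to Rickard and Rouquier \cite{RR}.

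\begin{proposition}\label{prop:recon}
Let $\sD$ be an algebraic triangulated category over $\kk$ with a finite simple-minded system $\sT$ such that $\End(t)=\kk$ for $t \in \sT$. Then $\sD$ is triangle equivalent to $\stmod B$, for a finite-dimensional selfinjective algebra $B$ with exactly $|\sT|$ simple modules, none of them projective.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:lift} with $\sS=\sT$ and $w=1$, so that $\sZ=0$. By Lemma~\ref{lem:heart}, $\sH$ is a length heart in $\sU$ whose simple objects are the lifts of $\sT$. It is Hom-finite, since the simple objects have endomorphism ring $\kk$. The functor $\Phi \colon \sH \to \sD$ is full and dense, and gives $\Ext^1_\sH(e,e') \simeq \Hom(\Phi e,\Sigma\Phi e')$. In particular, the objects of $\sH$ killed by $\Phi$ are projective and injective.

Given $e \in \sH$, choose $e' \in \sH$ and an isomorphism $\Phi e \to \Sigma\Phi e'$. This corresponds to an exact sequence $0 \to e' \to q \to e \to 0$ with $\Phi q=0$. Dually, $e$ embeds in an object killed by $\Phi$. Hence $\sH$ is a Frobenius category whose projective objects are exactly those killed by $\Phi$, and $\sH \simeq \md B$ with $B$ as claimed. Since $\Phi$ sends short exact sequences functorially to triangles, it induces a triangle functor $\stmod B \to \sD$, which is dense. It is fully faithful because, for $d \in \sH$,
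\[
\underline{\Hom}(d,e) \simeq \Ext^1_\sH(d,e') \simeq \Hom(\Phi d,\Sigma\Phi e') \simeq \Hom(\Phi d,\Phi e). \qedhere
\]
\end{proof}

A simple-minded system $\sT$ in $\stmod A$ is always finite \cite{KL}. Indeed, the simple $A$-modules lie in $\extn{\sT_0}$ for a finite subset $\sT_0$, so every object of $\sT$ receives a nonzero morphism from $\sT_0$.

\begin{corollary}\label{cor:stable}
Let $\kk$ be algebraically closed, let $A$ be a finite-dimensional selfinjective algebra, and let $\sS$ be an orthogonal collection in $\sD=\stmod A$ satisfying \textup{(H1)} and \textup{(H2)} for $w=1$. Then $\sZ_1$ is triangle equivalent to $\stmod B$ for a finite-dimensional selfinjective algebra $B$ if and only if $\sS$ is contained in a simple-minded system.
\end{corollary}

\begin{proof}
By (H1), $\sD={}\orth\sS*\extn{\sS}$, and ${}\orth\sS \subseteq \extn{\sS}*\sZ_1$ by \cite[Lemma 2.6(3)]{CSP}. So Theorem~\ref{thm:bijection} applies. If $\sZ_1 \simeq \stmod B$, the non-projective simple $B$-modules give a simple-minded system in $\sZ_1$, and hence one in $\sD$ containing $\sS$. Conversely, such a system gives a finite simple-minded system in $\sZ_1$. As $\sZ_1$ is algebraic by Theorem~\ref{thm:algebraic}, Proposition~\ref{prop:recon} applies.
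\end{proof}

\section{Examples}\label{sec:examples}

In this section $\kk$ is algebraically closed, $D=\Hom_\kk(-,\kk)$ and $w=1$. The first two examples show that the reduction can fail to be triangulated when just one of (H1) and (H2) is dropped. The third completes the proof of Theorem~\ref{C}.

\begin{example}\label{ex:H2}
Let $\Lambda$ be any finite-dimensional algebra. Grade its trivial extension $\Lambda \oplus D\Lambda$ by $\mathbb{Z}/2$, with $D\Lambda$ in degree $1$. The graded modules are the modules over a selfinjective algebra $A$, and each indecomposable projective has its top and socle in different degrees. Let $\sS \subseteq \stmod A$ consist of the simple modules in degree $1$. Then (H0) holds, and so does (H1) by \cite[Theorem 3.3]{Dugas}.

A module $M$ without projective summands lies in $\sZ_1$ if and only if its top and socle lie in degree $0$. In that case $M_1=M_0\cdot D\Lambda$ is a submodule with zero socle, so $M$ is a $\Lambda$-module placed in degree $0$. The projective cover of such a module has socle in degree $1$, so no nonzero morphism between such modules factors through a projective. Hence $\sZ_1 \simeq \md\Lambda$ as additive categories. Unless $\Lambda$ is semisimple, this category has non-split monomorphisms, and so admits no triangulation at all.
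\end{example}

\begin{example}\label{ex:H1}
Let $\Lambda$ be the path algebra of $1 \rightrightarrows 2 \to 3$ and $A=\Lambda \oplus D\Lambda$. Then $\stmod A$ is $(-1)$-Calabi-Yau, so (H0) and (H2) hold, and it contains $\md\Lambda$ as a full subcategory. Let $s_n$ be the representation $\kk^n \rightrightarrows \kk^n \to 0$ given by the identity and a nilpotent Jordan block $J$. Put $\sS=\{s_1\}$, so that $s_n \in \extn{\sS}$, and let $x \in \sZ_1$ be the simple module at $3$. A linear form which is nonzero on $\ker J$ defines an extension $x \to x_n \to s_n$ with $x_n \in \sS\orth$. Let $\alpha_n \colon s_n \to \Sigma x$ be its class.

Suppose $\Sigma x \in a*\sS\orth$ with $a \in \extn{\sS}$. Then $\alpha_n$ factors through $a$, and $\Hom(s_n,\alpha_n)$ is injective because $\Hom(s_n,x_n)=0$. Thus, for every $n$,
\[
n=\dim\End(s_n) \leq \dim\Hom(s_n,a) \leq \ell(a)\dim\Hom(s_n,s_1)=\ell(a),
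\]
which is absurd. By Theorem~\ref{thm:triang}, the extriangulated category $\sZ_1$ is not triangulated.
\end{example}

\begin{example}\label{ex:counter}
Let $A$ be given by the quiver with vertex set $\mathbb{Z}/3$ and two arrows $\alpha,\beta \colon i \to i+1$ for each $i$, subject to
\[
\alpha\beta=\beta\alpha=0, \qquad \alpha^3=\beta^3.
\]
This is a Brauer graph algebra of dimension $18$, so it is symmetric and special biserial. Each indecomposable projective $P_i$ has dimension vector $(2,2,2)$. Let $x=P_0/\beta A$ and $y=P_0/\alpha A$, where $\alpha$ and $\beta$ are the arrows starting at $0$. Both have dimension vector $(1,1,1)$. The choice is suggested by Bondal's quiver and the exceptional module used by Kuznetsov \cite{Kuznetsov}: our $A$ is the trivial extension of that algebra.

We check that $\sS=\{x,y\}$ satisfies the hypotheses of Corollary~\ref{cor:stable}. The projective resolution of $x$ begins $P_2 \xrightarrow{\alpha} P_1 \xrightarrow{\beta} P_0$. So for a representation $M$, the spaces $\Hom_A(x,M)$ and $\Ext^1_A(x,M)$ are the cohomology at $M_0$ and $M_1$ of
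\[
M_0 \xrightarrow{\beta} M_1 \xrightarrow{\alpha} M_2.
\]
This complex is $\kk \xrightarrow{0} \kk \xrightarrow{1} \kk$ for $M=x$, and $\kk \xrightarrow{1} \kk \xrightarrow{0} \kk$ for $M=y$. Using the symmetry between $\alpha$ and $\beta$, we see that $\sS$ is orthogonal in $\stmod A$ and that $\Ext^1_A(\sS,\sS)=0$. Hence $\extn{\sS}=\add(x \oplus y)$ is functorially finite. Condition (H2) holds because $A$ is symmetric.

Suppose $\sS$ is contained in a simple-minded system $\sT$. Taking dimension vectors modulo $(1,1,1)$ gives a function from the objects of $\stmod A$ to $\mathbb{Q}^3/\mathbb{Q}(1,1,1)$, which is additive on triangles. Its values on $\sT$ must span this two-dimensional space, and it vanishes on $x$ and $y$. Hence $|\sT| \geq 4$. By Proposition~\ref{prop:recon}, $A$ is stably equivalent to an algebra with at least four non-projective simple modules. However, Antipov and Zvonareva \cite{AZ}, completing work of Pogorza{\l}y, proved that a finite-dimensional algebra stably equivalent to a special biserial algebra has the same number of non-projective simple modules. For $A$ this number is three, a contradiction.

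Thus $\sS$ lies in no simple-minded system. The reduction $\sZ_1$ is a Hom-finite algebraic triangulated category by Theorem~\ref{thm:algebraic}, and it is $(-1)$-Calabi-Yau by \cite[Theorem 6.7]{CSP}. By Corollary~\ref{cor:stable}, it is not the stable module category of any finite-dimensional selfinjective algebra.
\end{example}

\begin{thebibliography}{99}

\bibitem{AZ} M. Antipov, A. Zvonareva, \emph{On stably biserial algebras and the Auslander--Reiten conjecture for special biserial algebras}, J. Math. Sci. (N.Y.) \textbf{240} (2019), 375--394; arXiv:1711.05021.

\bibitem{BCPW} N. Broomhead, R. Coelho Sim\~oes, D. Pauksztello, J. Woolf, \emph{Simple tilts of length hearts and simple-minded mutation}, arXiv:2401.02947.

\bibitem{CSP} R. Coelho Sim\~oes, D. Pauksztello, \emph{Simple-minded systems and reduction for negative Calabi-Yau triangulated categories}, Trans. Amer. Math. Soc. \textbf{373} (2020), 2463--2498. Numbering follows the August 2018 version of arXiv:1808.02519.

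\bibitem{CSPP} R. Coelho Sim\~oes, D. Pauksztello, D. Ploog, \emph{Functorially finite hearts, simple-minded systems in negative cluster categories, and noncrossing partitions}, Compos. Math. \textbf{158} (2022), 211--243.

\bibitem{Drinfeld} V. Drinfeld, \emph{DG quotients of DG categories}, J. Algebra \textbf{272} (2004), 643--691.

\bibitem{Dugas} A. Dugas, \emph{Torsion pairs and simple-minded systems in triangulated categories}, Appl. Categ. Structures \textbf{23} (2015), 507--526.

\bibitem{Fushimi} R. Fushimi, \emph{Cluster Morita theorem for negative cluster categories}, arXiv:2609.10396.

\bibitem{Gabriel} P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem{Iitsuka} R. Iitsuka, \emph{Triangulated structures induced by mutations}, arXiv:2406.19625.

\bibitem{IYang} O. Iyama, D. Yang, \emph{Quotients of triangulated categories and equivalences of Buchweitz, Orlov, and Amiot--Guo--Keller}, Amer. J. Math. \textbf{142} (2020), 1641--1659.

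\bibitem{IY} O. Iyama, Y. Yoshino, \emph{Mutation in triangulated categories and rigid Cohen--Macaulay modules}, Invent. Math. \textbf{172} (2008), 117--168.

\bibitem{Jin} H. Jin, \emph{Reductions of triangulated categories and simple-minded collections}, J. Lond. Math. Soc. (2) \textbf{107} (2023), 1482--1518.

\bibitem{KN} B. Keller, P. Nicol\'as, \emph{Weight structures and simple dg modules for positive dg algebras}, Int. Math. Res. Not. (2013), 1028--1078.

\bibitem{KL} S. Koenig, Y. Liu, \emph{Simple-minded systems in stable module categories}, Q. J. Math. \textbf{63} (2012), 653--674.

\bibitem{Kuznetsov} A. Kuznetsov, \emph{A simple counterexample to the Jordan--H\"older property for derived categories}, arXiv:1304.0903.

\bibitem{NP} H. Nakaoka, Y. Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{60} (2019), 117--193.

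\bibitem{RR} J. Rickard, R. Rouquier, \emph{Stable categories and reconstruction}, J. Algebra \textbf{475} (2017), 287--307; arXiv:1008.1976.

\bibitem{WWZ} L. Wang, J. Wei, H. Zhang, \emph{Semibricks in extriangulated categories}, Comm. Algebra \textbf{49} (2021), 5247--5262.

\bibitem{Zhang} Z. Zhang, \emph{On reduction and gluing technique of simple-minded systems over self-injective algebras}, arXiv:2606.16081.

\bibitem{Zhou} P. Zhou, \emph{A characterization of triangulated structures induced by premutation triples}, arXiv:2610.00135.

\end{thebibliography}

\end{document}
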